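\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\M{\mathbb{M}}
\def\CU{{\cal U}}
\def\CB{{\cal B}}
\def\ra{\rightarrow}
\def\e{\varepsilon}
\def\Ann{{\rm Ann}}
\def\dist{{\rm dist}}
\def\id{{\rm id}}

\begin{document}


\title{Exact Grothendieck $C^*$-algebras and exact $SAW^*$-algebras are subhomogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
It is proved that every exact $C^*$-algebra, separable or not, either is
subhomogeneous or admits a norm one projection onto an isometric copy of
$c_0$. So a $C^*$-algebra which is a Grothendieck space is either
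subhomogeneous or non-exact. For $SAW^*$-algebras it is shown that
$$ \text{subhomogeneous}\;\Leftrightarrow\;\text{exact}\;\Leftrightarrow\;
\text{locally reflexive}\;\Leftrightarrow\;\text{LLP}\;\Leftrightarrow\;\text{AP},$$
where LLP is the local lifting property and AP is the Banach space
approximation property. This proves the conjecture of Farah and Hirshberg that
{\em every} countably degree-1 saturated $C^*$-algebra is either subhomogeneous
or non-exact. It also answers their question whether the dichotomy holds for
Kirchberg's central sequence algebras $F(B,A)$ with $B$ separable. An example
shows that the separability of $B$ cannot be dropped.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Orthogonal cones in non-subhomogeneous algebras.
\item Exact algebras and the Grothendieck property.
\item $SAW^*$-algebras and the conjecture of Farah and Hirshberg.
\item A nuclear central sequence algebra that is not subhomogeneous.
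\end{enumerate}
\end{abstract}

\section{Introduction}\label{INTRO}

Throughout, $C^*$-algebras need be neither unital nor separable; a subalgebra is
a $C^*$-subalgebra and a homomorphism is a $*$-homomorphism;
$\N:=\{1,2,\ldots\}$; $\widetilde{A}$ is the unitization of $A$; $M_d$ is the
algebra of complex $d\times d$ matrices, $\tau$ is the normalized trace, and
$\M:=\prod_{n\in\N}M_n$ is the algebra of bounded sequences of matrices;
$CM_d:=C_0((0,1],M_d)$ is the cone over $M_d$ and $\iota$ is the function
$t\mapsto t$ on $(0,1]$; $\CB$ is the algebra of bounded operators on $\ell^2$;
`c.p.c.' stands for `completely positive and contractive'; $\CU$ is a
nonprincipal ultrafilter on $\N$ and $A_\CU$ is the norm ultrapower of $A$. A
$C^*$-algebra is {\em subhomogeneous} if the dimensions of its irreducible
representations have a finite upper bound.

\medskip

{\it Definition}, \cite{FHart}. A {\em degree-1 polynomial} over a $C^*$-algebra
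$C$ in variables $x_1,x_2,\ldots$ is a finite sum of terms $ax_jb$, $ax_j^*b$ and
$c$, where $a,b\in\widetilde{C}$ and $c\in C$. Consider countable systems of
conditions $\|P_n(x)\|\in K_n$, where the $P_n$ are degree-1 polynomials and the
$K_n\subseteq\R$ are compact. The algebra $C$ is {\em countably degree-1
saturated} if such a system has a solution in the unit ball of $C$ whenever each
of its finite subsystems can be solved there with arbitrarily small error.

\medskip

Ultrapowers and coronas of $\sigma$-unital $C^*$-algebras have this property
(\cite{FHart}, \cite[Chapters 15 and 16]{Farah}). For a subalgebra $B$ of
$A_\CU$, Kirchberg \cite{Kir06} introduced the algebra
$$F(B,A):=(B'\cap A_\CU)/\Ann(B,A_\CU),\qquad
\Ann(B,A_\CU):=\{x\in A_\CU\,|\,xB=Bx=0\}.$$
The algebra $F(A):=F(A,A)$ is the {\em central sequence algebra} of $A$.

Subhomogeneous algebras are nuclear, hence exact. For several classes of large
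algebras a converse is known. In 1976, Wassermann \cite{Was} showed that a nuclear
von Neumann algebra is subhomogeneous. Kirchberg proved the same for ultrapowers,
see \cite[Proposition 3.14.1]{Model}. For separable $A$, Ando and Kirchberg
\cite{AK} showed that $F(A)$ is noncommutative if $A$ is not of type I, and
Enders and Shulman \cite{ES} determined when $A'\cap A_\CU$ is subhomogeneous. In
2023, Farah and Hirshberg \cite{FH} proved that the relative commutant of a
separable subalgebra, taken in the ultrapower of a separable algebra or in the
corona of a $\sigma$-unital one, is either subhomogeneous or non-exact. They left
two problems open.

\medskip

{\it Conjecture}, \cite{FH}. {\em Every countably degree-1 saturated
$C^*$-algebra is either subhomogeneous or non-exact.}

\medskip

{\it Question}, \cite{FH}. {\em Does this dichotomy hold for $F(B,A)$, where $A$
and $B$ are separable?}

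\medskip

For ultrapowers, the proof in \cite{FH} realizes the quantifier-free type of a
non-exact algebra. That needs polynomials of all degrees, and $F(B,A)$ is in
general not saturated enough for it. For coronas, the proof uses strictly
convergent series in the multiplier algebra, which an abstract algebra does not
provide. The present paper settles both problems affirmatively. In fact, the
dichotomy follows from either one of the next two properties.

\medskip

{\it Definition}. A $C^*$-algebra $C$ is an {\em $SAW^*$-algebra} \cite{Ped86} if
for all positive $a,b\in C$ with $ab=0$ there is a positive contraction $e\in C$
with $ea=a$ and $eb=0$. A Banach space is a {\em Grothendieck space} if every
weak$^*$ convergent sequence in its dual converges weakly.

\medskip

Countably degree-1 saturated algebras are $SAW^*$-algebras \cite{FHart}, and von
Neumann algebras are Grothendieck spaces \cite{Pf}. Each of the two properties
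forbids a decomposition into a tensor product of two infinite dimensional
$C^*$-algebras. This was shown by Ghasemi \cite{Gh} for the first and by Kania
\cite{Ka} for the second; see also Cembranos \cite{Ce}. The main results are as
follows.

\begin{itemize}
\item (Corollaries \ref{c0} and \ref{Groth}) {\em An exact $C^*$-algebra that is
not subhomogeneous admits a norm one projection onto an isometric copy of $c_0$.
So every exact $C^*$-algebra which is a Grothendieck space is subhomogeneous.}
\item (Theorem \ref{SAW}) {\em For an $SAW^*$-algebra, subhomogeneity, exactness,
local reflexivity, the local lifting property and the approximation property are
equivalent.}
\item (Corollary \ref{FHconj}) {\em These five properties are equivalent for
every countably degree-1 saturated $C^*$-algebra, and for $F(B,A)$ with $A$
arbitrary and $B$ separable.}
\end{itemize}

For a separable algebra, a complemented copy of $c_0$ is supplied by Sobczyk's
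theorem. So the first result is a statement about nonseparable algebras: it says
that exactness can take the place of separability, provided the algebra is
sufficiently noncommutative. The algebras $\ell^\infty$ and $\CB$ show that
neither hypothesis can be omitted.

In Section \ref{CONES}, an infinite family of mutually orthogonal matrix cones is
found in an arbitrary non-subhomogeneous $C^*$-algebra (Proposition \ref{frame}).
Both main proofs start from it.

Section \ref{GROTH} deals with the Grothendieck property. The cones carry
functionals given by almost free symmetries. If no sequence of these functionals
were weak$^*$ null, a recursion of length $\omega_1$ would produce finitely many
elements of the algebra that correlate with the symmetries more strongly than
exactness allows. Testing exactness against conjugate random matrices is an idea
of Pisier and of Junge and Pisier (\cite{Pis}, \cite{JP}), and the matrices used
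here come from the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}.

In Section \ref{SAWSEC}, the $SAW^*$ property is used twice: first to exhibit
$\M$ as a quotient of a subalgebra, and then to lift separable subalgebras of
$\M$ by c.p.c.\ maps. The Conjecture and the answer to the Question follow. In
Section \ref{EXAMPLE}, it is shown that the separability of $B$ is needed.

\begin{itemize}
\item (Theorem \ref{example}) {\em For every $\CU$ there is a unital nonseparable
$C^*$-algebra $A$ such that $F(A)$ is nuclear but not subhomogeneous.}
\end{itemize}

No set-theoretic assumptions beyond ZFC are made.

\section{Orthogonal cones in non-subhomogeneous algebras}\label{CONES}

This section recalls three standard facts and derives Proposition \ref{frame}
from them. A single cone is obtained from transitivity and projectivity in the
usual way, as in \cite{FH}. The additional point is to leave enough room for the
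next cone.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm (Kadison's transitivity theorem, \cite[Section 2.7]{Ped79})} Let
$\rho$ be an irreducible representation of a $C^*$-algebra $B$ on a Hilbert space
$K$, let $p$ be a finite rank projection on $K$, and let $t=ptp$ be self-adjoint.
Then $\rho(b)p=t$ for some self-adjoint $b\in B$.
\item {\rm \cite[Section 4.1]{Ped79}} Let $B$ be a hereditary subalgebra of $A$,
and let $\rho$ be an irreducible representation of $A$ on $H_\rho$ with
$\rho(B)\neq0$. Then $B$ acts irreducibly on the closed linear span
$[\rho(B)H_\rho]$.
\item {\rm \cite[Theorem 10.2.1]{Lor}} The algebra $CM_d$ is projective: every
homomorphism from $CM_d$ to a quotient of a $C^*$-algebra $D$ lifts to a
homomorphism $CM_d\ra D$.
\end{enumerate}
\end{theorem}

{\bf Large hereditary subalgebras}. For $B$ and $\rho$ as in statement 2, with
$\rho(B)=0$ now allowed, put
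$$r_\rho(B):=\dim\,[\rho(B)H_\rho]\in\{0,1,\ldots,\infty\}.$$
We call $B$ {\em large} if $\sup_\rho r_\rho(B)=\infty$, where $\rho$ runs through
the irreducible representations of $A$. Thus $A$ is large iff it is not
subhomogeneous.

\begin{lemma}\label{step}
Let $B$ be a large hereditary subalgebra of $A$ and $d\in\N$. Then there are a
homomorphism $\pi:CM_d\ra B$, a c.p.c.\ map $\theta:A\ra M_d$ and a large
hereditary subalgebra $B_1\subseteq B$ such that $\pi(CM_d)B_1=0$ and
$$\theta(\pi(f))=f(1),\quad \theta(a\pi(f))=\theta(a)f(1)\qquad
(a\in A,\; f\in CM_d).$$
\end{lemma}

{\it Proof}. Choose $\rho$ with $r_\rho(B)\geq2d$, and two orthogonal projections
$p_+$, $p_-$ of rank $d$ whose ranges lie in $[\rho(B)H_\rho]$. By Theorem
\ref{known}.(1,2), there is a self-adjoint $c\in B$ with
$\rho(c)p_\pm=\pm p_\pm$. Using functional calculus, put
$$h_\pm:=\max(\pm c-\tfrac12,0)\in B,\qquad
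g_\pm:=\max(\tfrac12\mp c,0)\in\widetilde{B}.$$
Then $h_+g_+=h_-g_-=0$ and $g_++g_-\geq1$. The algebras
$B_\pm:=\overline{g_\pm Bg_\pm}$ are hereditary in $B$, hence in $A$.

We claim that one of $B_+$, $B_-$ is large. Let $\sigma$ be any irreducible
representation of $A$, let $K:=[\sigma(B)H_\sigma]$, and extend the action of $B$
on $K$ to a unital action of $\widetilde{B}$. If $(u_\nu)$ is an approximate unit
of $B$ then $\sigma(g_\pm u_\nu g_\pm)\ra\sigma(g_\pm)^2$ strongly on $K$. Hence
$[\sigma(B_\pm)H_\sigma]\supseteq\sigma(g_\pm)K$. Since $g_++g_-$ is invertible,
$K=\sigma(g_+)K+\sigma(g_-)K$. Therefore
$$r_\sigma(B)\leq r_\sigma(B_+)+r_\sigma(B_-),$$
and the claim follows.

Fix a sign for which $B_\pm$ is large, and write $B_1$, $h$, $p$ for $B_\pm$,
$h_\pm$, $p_\pm$ with that sign. The hereditary subalgebra $D:=\overline{hBh}$
satisfies $DB_1=0$. Since $h\in D$ and $\rho(h)p=\frac12p$, the range of $p$ lies
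in $[\rho(D)H_\rho]$. Identify the operators on this range with $M_d$, and put
$\theta(a):=p\rho(a)p$. On the subalgebra
$$D_0:=\{b\in D\,|\,\rho(b)p=p\rho(b)\}$$
the map $\theta$ is a homomorphism. It maps $D_0$ onto $M_d$ by Theorem
\ref{known}.(1,2), because a self-adjoint $b\in D$ with $\rho(b)p=t=ptp=t^*$
belongs to $D_0$. By Theorem \ref{known}.(3), the evaluation $f\mapsto f(1)$ lifts
to a homomorphism $\pi:CM_d\ra D_0$. Finally,
$\theta(a\pi(f))=\theta(a)f(1)$ since $\rho(\pi(f))$ commutes with $p$. $\Box$

\begin{proposition}\label{frame}
Let $A$ be a $C^*$-algebra that is not subhomogeneous, and let
$d_1,d_2,\ldots\in\N$. Then there are homomorphisms $\pi_n:CM_{d_n}\ra A$ and
c.p.c.\ maps $\theta_n:A\ra M_{d_n}$ such that, for all $a\in A$ and
$f\in CM_{d_n}$,
\begin{enumerate}
\item $\pi_m(CM_{d_m})\,\pi_n(CM_{d_n})=0$ if $m\neq n$,
\item $\theta_n(\pi_n(f))=f(1)$, and
\item $\theta_n(a\pi_n(f))=\theta_n(a)f(1)$ and
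$\theta_n(\pi_n(f)a)=f(1)\theta_n(a)$.
\end{enumerate}
\end{proposition}

{\it Proof}. Put $B_0:=A$, and apply Lemma \ref{step} to $B_{n-1}$ and $d_n$ to
obtain $\pi_n$, $\theta_n$ and $B_n$. If $m<n$ then the range of $\pi_n$ lies in
$B_m$, which gives statement 1. The second equality in statement 3 is the adjoint
of the first. $\Box$

\section{Exact algebras and the Grothendieck property}\label{GROTH}

The aim of this section is Theorem \ref{states}, which produces a weak$^*$ null
sequence of differences of orthogonal states on any exact non-subhomogeneous
$C^*$-algebra. Two known results are needed. Let $g_1,g_2,\ldots$ be free
generators of the free group $\F_\infty$, and let $\lambda$ be its left regular
representation.

\begin{theorem}\label{known2}
\begin{enumerate}
\item {\rm (Kirchberg, Pisier; \cite[Chapter 17]{Pis})} Let $E$ be a finite
dimensional subspace of an exact $C^*$-algebra. Then there are $k\in\N$ and an
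injective linear map $v:E\ra M_k$ with $\|v\|_{cb}\leq1$ whose inverse on $v(E)$
satisfies $\|v^{-1}\|_{cb}\leq2$.
\item {\rm \cite[Theorem B]{HT}} There are unitary representations $\sigma_m$ of
$\F_\infty$ on $\C^m$ such that $\lim_m\|\sigma_m(z)\|=\|\lambda(z)\|$ for every
$z$ in the group algebra $\C[\F_\infty]$.
\end{enumerate}
\end{theorem}

{\bf Almost free symmetries}. A {\em symmetry} is a self-adjoint unitary. The
entrywise complex conjugate of a matrix $s$ is denoted by $\overline{s}$.

\begin{lemma}\label{sym}
For each $n\in\N$ there are $d_n\in\N$ and symmetries
$s_{n,1},\ldots,s_{n,n}\in M_{d_n}$ of trace zero such that
$$\Big\|\sum_{i=1}^nx_i\otimes\overline{s_{n,i}}\Big\|\leq
3\Big(\sum_{i=1}^n\|x_i\|^2\Big)^{1/2}\qquad
\text{for all }x_1,\ldots,x_n\in M_n.$$
\end{lemma}

{\it Proof}. By homogeneity it suffices to consider tuples in the compact set
$\Sigma:=\{(x_i)\,|\,\sum\|x_i\|^2=1\}$. Let $P_i$ and $Q_i$ be the projections of
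$\ell^2(\F_\infty)$ onto the spans of the reduced words that begin with $g_i$ and
with $g_i^{-1}$, respectively. These projections are mutually orthogonal, and
$\lambda(g_i)=P_i\lambda(g_i)+\lambda(g_i)Q_i$. So
$\sum x_i\otimes\lambda(g_i)=T_1+T_2$, where
$$T_1:=\sum x_i\otimes P_i\lambda(g_i),\qquad
T_2:=\sum x_i\otimes\lambda(g_i)Q_i.$$
The products $T_1^*T_1$ and $T_2T_2^*$ have no cross terms. Hence $T_1$ and $T_2$
are contractions, and $\|\sum x_i\otimes\lambda(g_i)\|\leq2$ on $\Sigma$.

By Theorem \ref{known2}.(2), the $\sigma_m$ define a homomorphism
$C^*_r(\F_\infty)\ra\prod M_m/\bigoplus M_m$. Tensoring it with $M_n$ gives
$\limsup_m\|\sum x_i\otimes\sigma_m(g_i)\|\leq2$ at each point of $\Sigma$. These
norms are equicontinuous functions on $\Sigma$, so there is an $m$ for which the
unitaries $u_i:=\sigma_m(g_i)$ satisfy $\|\sum x_i\otimes u_i\|\leq3$ on all of
$\Sigma$. Put
$$d_n:=2m,\qquad w_i:=\begin{pmatrix}0&u_i\\ u_i^*&0\end{pmatrix},\qquad
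s_{n,i}:=\overline{w_i}.$$
The $s_{n,i}$ are symmetries of trace zero, and on $\Sigma$ we have
$$\Big\|\sum x_i\otimes w_i\Big\|=\max\Big(\Big\|\sum x_i\otimes u_i\Big\|,\,
\Big\|\sum x_i^*\otimes u_i\Big\|\Big)\leq3.\quad\Box$$

\begin{theorem}\label{states}
Let $A$ be an exact $C^*$-algebra that is not subhomogeneous. Then there are
pairwise orthogonal positive contractions $b_1^+,b_1^-,b_2^+,b_2^-,\ldots$ in $A$
and states $\psi_n^+$, $\psi_n^-$ of $A$ such that
\begin{enumerate}
\item $\psi_n^+(b_n^+)=\psi_n^-(b_n^-)=1$ for all $n$, and
\item $\lim_n(\psi_n^+(a)-\psi_n^-(a))=0$ for all $a\in A$.
\end{enumerate}
\end{theorem}

{\it Proof}. Take $d_n$ and $s_{n,i}$ from Lemma \ref{sym}, and then $\pi_n$ and
$\theta_n$ from Proposition \ref{frame}. Define hermitian functionals on $A$ by
$$\phi_{n,i}(a):=\tau(\theta_n(a)s_{n,i}),\qquad 1\leq i\leq n.$$

{\it Claim. There are an infinite set $X\subseteq\N$ and indices $i(n)\leq n$ such
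that $\phi_{n,i(n)}\ra0$ in the weak$^*$ topology as $n\ra\infty$ in $X$.}

Assume that the Claim is false. Choose distinct numbers $t_\alpha\in[0,1)$ for the
countable ordinals $\alpha<\omega_1$, and put
$$f_\alpha(n):=\lfloor t_\alpha n\rfloor+1\in\{1,\ldots,n\}.$$
If $\alpha\neq\beta$ then $f_\alpha(n)\neq f_\beta(n)$ for all large $n$. By
recursion on $\alpha<\omega_1$, we construct infinite sets $X_\alpha\subseteq\N$,
self-adjoint contractions $a_\alpha\in A$ and numbers $c_\alpha>0$ such that
\begin{equation}\label{tower}
X_\alpha\setminus X_\beta\text{ is finite for }\beta<\alpha,\qquad
\phi_{n,f_\alpha(n)}(a_\alpha)\geq c_\alpha\text{ for }n\in X_\alpha.
\end{equation}
At stage $\alpha$, the sets $X_\beta$ with $\beta<\alpha$ form a countable family
all of whose finite intersections are infinite. A diagonal argument gives an
infinite set $X$ such that every $X\setminus X_\beta$ is finite. By our
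assumption, there is $a\in A$ for which $\phi_{n,f_\alpha(n)}(a)$ does not tend to
$0$ along $X$. Passing to the real or imaginary part of $a$, rescaling, and
changing the sign if necessary, we get $a_\alpha$, $c_\alpha$ and an infinite set
$X_\alpha\subseteq X$ that satisfy (\ref{tower}).

Since $\omega_1$ is uncountable, there is $c>0$ such that $c_\alpha\geq c$ for
infinitely many $\alpha$. Fix an integer $r>36/c^2$ and distinct ordinals
$\alpha_1,\ldots,\alpha_r$ with $c_{\alpha_j}\geq c$. Apply Theorem
\ref{known2}.(1) to the span of $a_{\alpha_1},\ldots,a_{\alpha_r}$ to obtain $k$
and $v$. The set $\bigcap_jX_{\alpha_j}$ is infinite, so it contains an $n\geq k$
for which the indices $f_{\alpha_1}(n),\ldots,f_{\alpha_r}(n)$ are distinct. Write
$s_j:=s_{n,f_{\alpha_j}(n)}$, and regard $M_k$ as a corner of $M_n$.

Let $(\xi_l)$ be the standard basis of $\C^{d_n}$. The unit vector
$\Omega:=d_n^{-1/2}\sum_l\xi_l\otimes\xi_l$ satisfies
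$\langle(y\otimes\overline{s})\Omega,\Omega\rangle=\tau(ys^*)$ for all
$y,s\in M_{d_n}$. Hence
\begin{eqnarray*}
cr&\leq&\sum_{j=1}^r\tau(\theta_n(a_{\alpha_j})s_j)
\;\leq\;\Big\|\sum_{j=1}^r\theta_n(a_{\alpha_j})\otimes\overline{s_j}\Big\|
\;\leq\;\Big\|\sum_{j=1}^ra_{\alpha_j}\otimes\overline{s_j}\Big\|\\
&\leq&2\,\Big\|\sum_{j=1}^rv(a_{\alpha_j})\otimes\overline{s_j}\Big\|
\;\leq\;6\sqrt{r}.
\end{eqnarray*}
Here the third inequality holds because $\theta_n$ is c.p.c., the fourth because
$\|v^{-1}\|_{cb}\leq2$, and the last by Lemma \ref{sym}. This contradicts
$r>36/c^2$, and the Claim is established.

For $n\in X$, the projections $p_n^\pm:=\frac12(1\pm s_{n,i(n)})$ are orthogonal
and have trace $\frac12$. Put
$$b_n^\pm:=\pi_n(\iota\,p_n^\pm),\qquad
\psi_n^\pm(a):=2\tau(\theta_n(a)p_n^\pm).$$
By Proposition \ref{frame}.(1), the $b_n^\pm$ are pairwise orthogonal positive
contractions. The functionals $\psi_n^\pm$ are positive and of norm at most $1$.
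By Proposition \ref{frame}.(2), $\psi_n^\pm(b_n^\pm)=1$, so they are states.
Since $\psi_n^+-\psi_n^-=2\phi_{n,i(n)}$, it remains only to enumerate $X$.
$\Box$

\begin{corollary}\label{c0}
Let $A$ be an exact $C^*$-algebra that is not subhomogeneous.
\begin{enumerate}
\item There is a norm one projection of $A$ onto a subspace isometric to $c_0$.
\item $A$ is not a Grothendieck space.
\item $A$ is not an $SAW^*$-algebra.
\item As a Banach space, $A$ is isomorphic to each of its closed hyperplanes.
\end{enumerate}
\end{corollary}

{\it Proof}. Let $b_n^\pm$ and $\psi_n^\pm$ be as in Theorem \ref{states}.

1. The sum of two distinct members of the family $\{b_n^\pm\}$ is a contraction.
So each state $\psi_n^\pm$ vanishes on all members except its own. Put
$b_n:=b_n^+-b_n^-$ and $\chi_n:=\frac12(\psi_n^+-\psi_n^-)$. Then
$\chi_n(b_m)=\delta_{nm}$. The map $(t_n)\mapsto\sum t_nb_n$ is an isometry
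$c_0\ra A$, since the $b_n$ are orthogonal self-adjoint elements of norm $1$. The
contraction $A\ra c_0$, $a\mapsto(\chi_n(a))$, is a left inverse of it.

2. The Grothendieck property passes to complemented subspaces, and $c_0$ does not
have it.

3. The positive elements $a:=\sum2^{-n}b_n^+$ and $b:=\sum2^{-n}b_n^-$ are
orthogonal. Suppose that $ea=a$ and $eb=0$ for a positive contraction $e$. Then
$eb_n^+=b_n^+$ and $eb_n^-=0$, so $b_n^+\leq e\leq1-b_n^-$. Hence
$\psi_n^+(e)-\psi_n^-(e)=1$ for all $n$, contrary to Theorem \ref{states}.(2).

4. All closed hyperplanes of a Banach space are isomorphic to one another, and
$c_0\simeq c_0\oplus\C$. Now use statement 1. $\Box$

\medskip

{\it Remark}. Statement 4 fails for some infinite dimensional commutative
$C^*$-algebras, by Koszmider's construction of spaces of continuous functions with
few operators \cite{Ko}.

\begin{corollary}\label{Groth}
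Let $A$ be a $C^*$-algebra which is a Grothendieck space. Then $A$ is exact iff it
is nuclear iff it is of type I iff it is subhomogeneous. In particular, if $A$ is
simple and exact then it is finite dimensional.
\end{corollary}

{\it Proof}. Subhomogeneous algebras are of type I, algebras of type I are
nuclear, and nuclear algebras are exact. Corollary \ref{c0}.(2) closes the cycle.
A simple subhomogeneous algebra is a matrix algebra. $\Box$

\section{$SAW^*$-algebras and the conjecture of Farah and Hirshberg}\label{SAWSEC}

In this section it is shown that the inclusion of any separable subspace of $\CB$
factors through every non-subhomogeneous $SAW^*$-algebra (Proposition
\ref{factor}). This gives a much stronger form of Corollary \ref{c0}.(3) (Theorem
\ref{SAW}), which is then applied to the two problems of \cite{FH} (Corollary
\ref{FHconj}).

\begin{proposition}\label{factor}
Let $C$ be an $SAW^*$-algebra that is not subhomogeneous. Then there is a c.p.c.\
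map $\theta:C\ra\M$ with the following properties.
\begin{enumerate}
\item The restriction of $\theta$ to some subalgebra $N$ of $C$ is a homomorphism
onto $\M$.
\item For each separable subalgebra $Y$ of $\M$ there is a c.p.c.\ map $L:Y\ra C$
with $\theta L=\id_Y$.
\item There is a c.p.c.\ map $\beta:C\ra\CB$ such that each separable subspace $X$
of $\CB$ admits a complete contraction $\gamma:X\ra C$ with $\beta\gamma=\id_X$.
\end{enumerate}
\end{proposition}

{\it Proof}. Apply Proposition \ref{frame} with $d_n=n$, and put
$\theta(x):=(\theta_n(x))_{n\in\N}$.

1. Let $N$ be the set of all $x\in C$ such that
\begin{equation}\label{mult}
x\pi_n(f)=\pi_n(\theta_n(x)f),\qquad \pi_n(f)x=\pi_n(f\theta_n(x))\qquad
(n\in\N,\; f\in CM_n).
\end{equation}
It is a closed self-adjoint subspace of $C$. If $x,y\in N$ then
$xy\pi_n(f)=\pi_n(\theta_n(x)\theta_n(y)f)$, and similarly on the other side.
Taking $f$ with $f(1)=1$ and applying $\theta_n$, we get
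$\theta_n(xy)=\theta_n(x)\theta_n(y)$ by Proposition \ref{frame}.(2,3). So $N$ is
a subalgebra and $\theta|_N$ is a homomorphism.

Let $p=(p_n)$ be a projection in $\M$. The positive elements
$$a:=\sum_n2^{-n}\pi_n(\iota\,p_n),\qquad
b:=\sum_n2^{-n}\pi_n(\iota\,(1-p_n))$$
are orthogonal. Choose a positive contraction $e\in C$ with $ea=a$ and $eb=0$.
Multiplying these equalities on the right by $2^n\pi_n(f)$ and adding them, we
obtain $e\pi_n(\iota f)=\pi_n(p_n\iota f)$. The elements $\iota f$ are dense in
$CM_n$, so
$$e\pi_n(f)=\pi_n(p_nf)\qquad(f\in CM_n).$$
Applying $\theta_n$ gives $\theta_n(e)=p_n$, and taking adjoints gives the second
equality in (\ref{mult}). Thus $e\in N$ and $\theta(e)=p$. The subalgebra
$\theta(N)$ contains all projections of the von Neumann algebra $\M$, and so
equals $\M$.

2. Choose a separable subalgebra $B$ of $N$ with $\theta(B)=Y$. Let $J$ be the
kernel of $\theta|_B$, and let $c$ be a strictly positive element of $J$ (with
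$c=0$ if $J=0$). Put $h_n:=\pi_n(\iota\,1)$ and $h:=\sum2^{-n}h_n$. By
(\ref{mult}), $hc=0$. Choose a positive contraction $e\in C$ with $eh=h$ and
$ec=0$. Then $eh_n=h_n$ for all $n$, and $eJ=0$.

The c.p.c.\ map $B\ra C$, $x\mapsto exe$, vanishes on the ideal $J$. So it induces
a c.p.c.\ map $L:Y\simeq B/J\ra C$ with $L(\theta(x))=exe$. By Proposition
\ref{frame}.(3),
$$\theta_n(exe)=\theta_n(h_nexeh_n)=\theta_n(h_nxh_n)=\theta_n(x)\qquad(x\in B).$$
Hence $\theta L=\id_Y$.

3. Let $\kappa:\CB\ra\M$ send an operator to the sequence of its upper left
$n\times n$ corners. Let $\mu:\M\ra\CB$ send $(y_n)$ to the weak operator limit of
$y_n\oplus0$ along $\CU$. Both maps are c.p.c., and $\mu\kappa=\id_\CB$. Put
$\beta:=\mu\theta$ and $\gamma:=L\kappa|_X$, where $L$ is given by statement 2 for
the subalgebra generated by $\kappa(X)$. $\Box$

\begin{corollary}\label{subquot}
Let $C$ be an $SAW^*$-algebra that is not subhomogeneous. Then every separable
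$C^*$-algebra is a quotient of a subalgebra of $C$.
\end{corollary}

{\it Proof}. By Choi's theorem \cite[Theorem 7.4.1]{BO}, the full group algebra
$C^*(\F_\infty)$ is residually finite dimensional, so it embeds into $\M$. The
unitization of any separable $C^*$-algebra is a quotient of $C^*(\F_\infty)$. Now
take preimages under $\theta|_N$. $\Box$

\medskip

{\bf Approximation and lifting properties}. A Banach space has the {\em
approximation property} if its identity map is a limit of finite rank operators,
uniformly on compact sets. For the definitions of local reflexivity and of the
local lifting property see \cite[Chapters 9 and 13]{BO}. Nuclear $C^*$-algebras
have all three properties. Apart from this, only the following facts are used.

\begin{theorem}\label{known3}
\begin{enumerate}
\item {\rm \cite{EH}} Local reflexivity passes to subalgebras and to quotients,
and $C^*(\F_2)$ is not locally reflexive.
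\item {\rm \cite{Kir93}} A $C^*$-algebra $C$ has the local lifting property iff
the minimal and the maximal $C^*$-norms agree on the algebraic tensor product
$C\odot\CB$.
\item {\rm \cite{JP}} The minimal and the maximal $C^*$-norms on $\CB\odot\CB$ are
different.
\item {\rm \cite{Sz}} The Banach space $\CB$ does not have the approximation
property.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{SAW}
For an $SAW^*$-algebra $C$, each of the five conditions below implies the others.
\begin{enumerate}
\item $C$ is subhomogeneous.
\item $C$ is exact.
\item $C$ is locally reflexive.
\item $C$ has the local lifting property.
\item $C$ has the approximation property.
\end{enumerate}
\end{theorem}

{\it Proof}. A subhomogeneous algebra is nuclear, so condition 1 implies the
others. The implication $(2\Rightarrow1)$ is Corollary \ref{c0}.(3), and
$(3\Rightarrow1)$ follows from Corollary \ref{subquot} and Theorem
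\ref{known3}.(1). For the remaining two implications, suppose that $C$ is not
subhomogeneous, and let $\beta$ be as in Proposition \ref{factor}.(3).

$(4\Rightarrow1)$ Let $t\in\CB\odot\CB$. Choose a finite dimensional subspace $X$
with $t\in X\odot\CB$, take the corresponding map $\gamma$, and put
$t':=(\gamma\otimes\id)(t)\in C\odot\CB$. Then $t=(\beta\otimes\id)(t')$. The map
$\beta\otimes\id$ is contractive for the maximal norms, as $\beta$ is c.p.c., and
$\gamma\otimes\id$ is contractive for the minimal norms. If $C$ has the local
lifting property then, by Theorem \ref{known3}.(2),
$$\|t\|_{\max}\leq\|t'\|_{\max}=\|t'\|_{\min}\leq\|t\|_{\min}.$$
This contradicts Theorem \ref{known3}.(3).

$(5\Rightarrow1)$ Let $K\subseteq\CB$ be norm compact and $\e>0$. The closed span
$X$ of $K$ is separable; take the corresponding map $\gamma$. If $C$ has the
approximation property then there is a finite rank operator $T$ on $C$ with
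$\|Tz-z\|\leq\e$ for all $z\in\gamma(K)$. The finite rank operator
$\beta T\gamma:X\ra\CB$ satisfies $\|\beta T\gamma(x)-x\|\leq\e$ on $K$. By the
Hahn--Banach theorem, it extends to a finite rank operator on $\CB$. This
contradicts Theorem \ref{known3}.(4). $\Box$

\medskip

{\bf Countably degree-1 saturated algebras and the algebras $F(B,A)$}. The next
lemma is known (\cite{FHart}, \cite{Ped86}). Its short proof is included.

\begin{lemma}\label{perm}
\begin{enumerate}
\item Let $C$ be countably degree-1 saturated and let $B$ be a separable
subalgebra of $C$, possibly zero. Then $B'\cap C$ is an $SAW^*$-algebra.
\item A quotient of an $SAW^*$-algebra is an $SAW^*$-algebra.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $a,b\in B'\cap C$ be orthogonal positive elements. We may take
them to be contractions. Let $(c_j)$ be a dense sequence in $B$, and consider the
system
$$\|xa-a\|=\|x^*a-a\|=\|xb\|=0,\qquad\|xc_j-c_jx\|=0\quad(j\in\N).$$
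The contractions $a^{1/m}$ solve it with error tending to $0$ as $m\ra\infty$. So
it has a solution $x$ in the unit ball of $C$. Then $e:=x^*x$ lies in $B'\cap C$
and satisfies $ea=a$ and $eb=0$.

2. Let $a,b$ be orthogonal positive elements of the quotient. The positive and
negative parts of a self-adjoint lift of $a-b$ are orthogonal lifts of $a$ and
$b$. Separate them by a positive contraction, and take its image. $\Box$

\begin{corollary}\label{FHconj}
The five conditions of Theorem \ref{SAW} are equivalent for each of the following
algebras. In particular, each of them is either subhomogeneous or non-exact.
\begin{enumerate}
\item Any countably degree-1 saturated $C^*$-algebra $C$.
\item Any quotient of $B'\cap C$, where $C$ is countably degree-1 saturated and
$B$ is a separable subalgebra of $C$.
\item $F(B,A)$, where $A$ is any $C^*$-algebra and $B$ is a separable subalgebra
of $A_\CU$.
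\end{enumerate}
\end{corollary}

{\it Proof}. By Lemma \ref{perm}, the algebras in 1 and 2 are $SAW^*$-algebras.
Case 3 is a special case of 2, with $C=A_\CU$. $\Box$

\medskip

Case 1 is the Conjecture, case 3 answers the Question, and case 2 contains the
theorems of \cite{FH} on ultrapowers and on coronas. For Grothendieck
$C^*$-algebras, only the equivalence of conditions 1 and 2 of Theorem \ref{SAW}
has been proved above.

\medskip

{\it Question. Must a $C^*$-algebra which is a Grothendieck space be
subhomogeneous if it satisfies one of the conditions 3, 4, 5 of Theorem
\ref{SAW}?}

\section{A nuclear central sequence algebra that is not subhomogeneous}\label{EXAMPLE}

Central sequence algebras of nonseparable algebras are known to behave
irregularly, see \cite{FPS} for the case of $\CB$. Here it is shown that Corollary
\ref{FHconj}.(3) fails for nonseparable $B$, even for $B=A$. The first lemma is a
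variant of Sherman's theorem \cite{She} that norm central sequences in a factor
are trivial.

\begin{lemma}\label{baire}
Let $P$ be a ${\rm II}_1$ factor with trace $\tau$, and let $Y$ be a countable set
of self-adjoint elements of $P$. Then there is a contraction $a\in P$ such that
$\|[a,y]\|\geq\frac12\|y-\tau(y)\|$ for all $y\in Y$.
\end{lemma}

{\it Proof}. The unit ball of $P$ is complete in the trace norm $\|\cdot\|_2$. Let
$y\in Y$ be non-scalar, let $t_0<t_1$ be the least and the greatest points of its
spectrum, and put $\delta:=t_1-t_0\geq\|y-\tau(y)\|$. By Baire's theorem, it
suffices to show that the contractions $a$ with $\|[a,y]\|>\delta/2$ form a dense
open subset of the ball. This set is open, since the operator norm is lower
semicontinuous for $\|\cdot\|_2$ on bounded sets.

Let $a$ be any contraction. Choose nonzero projections $p$ and $q$ of equal trace
under the spectral projections of $y$ for $[t_1-\delta/8,t_1]$ and
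$[t_0,t_0+\delta/8]$, respectively. Choose $w\in P$ with $w^*w=p$ and $ww^*=q$.
Then
$$a':=(1-p-q)a(1-p-q)+w$$
is a contraction, and $\|a'-a\|_2$ is as small as we please if $\tau(p)$ is small
enough. The element $q[a',y]p=w(pyp)-(qyq)w$ is within $\delta/4$ of $\delta w$.
Hence $\|[a',y]\|\geq3\delta/4$. $\Box$

\medskip

{\bf The algebra $A$}. Fix a ${\rm II}_1$ factor $R$. Let $A$ consist of the
bounded families $a=(a_{n,j})_{n,j\in\N}$ with $a_{n,j}\in M_n\otimes R$ such that
\begin{equation}\label{defA}
\lim_{j\ra\CU}\dist(a_{n,j},1\otimes R)=0\qquad\text{for each }n\in\N.
\end{equation}
It is a unital $C^*$-algebra, so $F(A)=A'\cap A_\CU$. It contains the central
subalgebra $Z:=\ell^\infty(\N^2)$ of scalar families, and $Z_\CU\subseteq F(A)$.
Let $z_n\in Z$ be the indicator function of the row $\{n\}\times\N$. Let
$T:A_\CU\ra Z_\CU$ be the map induced by taking the trace of each coordinate.

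\begin{theorem}\label{example}
\begin{enumerate}
\item $F(A)$ contains a copy of $M_n$ for every $n$.
\item The irreducible representations of $z_nF(A)$ have dimension at most $n$.
\item Let $I$ be the closed ideal of $F(A)$ generated by $z_1,z_2,\ldots$. Then
$F(A)/I$ is commutative.
\item $F(A)$ is nuclear and is not subhomogeneous.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. For $m\in M_n$, let $x^{(k)}\in A$ have the entry $m\otimes1$ at
the place $(n,k)$ and zeros elsewhere. For $a\in A$,
$$\|[x^{(k)},a]\|\leq2\|m\|\,\dist(a_{n,k},1\otimes R),$$
which tends to $0$ along $\CU$. So $m\mapsto(x^{(k)})_k$ embeds $M_n$ into $F(A)$.

2. Put $W:=\ell^\infty(\N,R)$. Since
$1\otimes W\subseteq z_nA\subseteq M_n\otimes W$, the algebra $z_nF(A)$ is
contained in $M_n\otimes(W'\cap W_\CU)$. So it suffices to show that
$W'\cap W_\CU$ is commutative. Let $(y^{(k)})_k$ be a sequence of self-adjoint
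elements of $W$ that represents an element of $W'\cap W_\CU$. For each $j$, Lemma
\ref{baire} gives a contraction $a_j\in R$ for the set
$\{y^{(k)}_j\,|\,k\in\N\}$. For $a:=(a_j)\in W$ we get
$$\sup_j\|y_j^{(k)}-\tau(y_j^{(k)})\|\leq2\|[a,y^{(k)}]\|,$$
and the right side tends to $0$ along $\CU$. Hence
$W'\cap W_\CU=(\ell^\infty)_\CU$.

3. Let $x\in F(A)$ be self-adjoint. It suffices to show that $y:=x-T(x)$ lies in
$I$, since then $F(A)=I+Z_\CU$. Represent $y\in F(A)$ by self-adjoint elements
$y^{(k)}\in A$ all of whose coordinates have trace zero. Suppose that
$y\notin I$. Then there is $\e>0$ such that
\begin{equation}\label{tail}
\|(1-z_1-\cdots-z_l)y\|>\e\qquad\text{for all }l\in\N.
\end{equation}
The set $K:=\{k\,|\,\|y^{(k)}\|>\e\}$ belongs to $\CU$. For $k\in K$, among the
places where $y^{(k)}$ has norm greater than $\e$, choose a place $(n(k),j(k))$
with $\min(n(k),k)$ as large as possible. By (\ref{tail}), $n(k)\ra\infty$ along
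$\CU$. Put $j(k):=1$ for $k\notin K$.

We claim that there is a set $S\subseteq\N^2$ such that
\begin{equation}\label{thin}
\{k\in K\,|\,(n(k),j(k))\in S\}\in\CU,\qquad
\{i\,|\,(n,i)\in S\}\notin\CU\ \text{ for each }n.
\end{equation}
If $\{k\,|\,j(k)=k\}\in\CU$, take $S:=\{(n(k),k)\,|\,k\in K\}$. Its rows are not
in $\CU$ because $n(k)\ra\infty$ along $\CU$. Otherwise, the image of $\CU$ under
$j$ is different from $\CU$, since a map that sends an ultrafilter to itself is
the identity on one of its members \cite[Theorem 3.3]{Booth}. So there is a set
$X\notin\CU$ with $j^{-1}(X)\in\CU$, and we take $S:=\N\times X$.

For $(n,i)\in S$, let $a_{n,i}\in M_n\otimes R$ be the contraction given by Lemma
\ref{baire} for the set $\{y^{(k)}_{n,i}\,|\,k\in\N\}$. Put $a_{n,i}:=0$ outside
$S$. By the second part of (\ref{thin}), $a$ satisfies (\ref{defA}), that is,
$a\in A$. By the first part, $\|[a,y]\|\geq\e/2$. This contradicts
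$y\in A'\cap A_\CU$.

4. An irreducible representation of $F(A)$ sends each central projection $z_n$ to
$0$ or to $1$. So it factors through some $z_nF(A)$ or through $F(A)/I$, and it is
finite dimensional by statements 2 and 3. Hence $F(A)$ is of type I, and so is
nuclear. By statement 1, it is not subhomogeneous. $\Box$

\begin{thebibliography}{99}

\bibitem{AK} H. Ando and E. Kirchberg, Non-commutativity of the central sequence
algebra for separable non-type I $C^*$-algebras, {\em J. London Math. Soc.}
{\bf 94} (2016), 280--294.

\bibitem{Booth} D. Booth, Ultrafilters on a countable set, {\em Ann. Math. Logic}
{\bf 2} (1970), 1--24.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em $C^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Ce} P. Cembranos, $C(K,E)$ contains a complemented copy of $c_0$,
{\em Proc. Amer. Math. Soc.} {\bf 91} (1984), 556--558.

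\bibitem{EH} E. G. Effros and U. Haagerup, Lifting problems and local reflexivity
for $C^*$-algebras, {\em Duke Math. J.} {\bf 52} (1985), 103--128.

\bibitem{ES} D. Enders and T. Shulman, Commutativity of central sequence algebras,
{\em Adv. Math.} {\bf 401} (2022); arXiv:2106.00271.

\bibitem{Farah} I. Farah, {\em Combinatorial set theory of $C^*$-algebras},
Springer, 2019.

\bibitem{FHart} I. Farah and B. Hart, Countable saturation of corona algebras,
{\em C. R. Math. Acad. Sci. Soc. R. Can.} {\bf 35} (2013), 35--56.

\bibitem{Model} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati
and W. Winter, Model theory of $C^*$-algebras, {\em Mem. Amer. Math. Soc.}
{\bf 271} (2021), no. 1324.

\bibitem{FH} I. Farah and I. Hirshberg, A dichotomy for central sequence algebras,
arXiv:2311.18771.

\bibitem{FPS} I. Farah, N. C. Phillips and J. Stepr\={a}ns, The commutant of
$L(H)$ in its ultrapower may or may not be trivial, {\em Math. Ann.} {\bf 347}
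(2010), 839--857.

\bibitem{Gh} S. Ghasemi, $SAW^*$-algebras are essentially non-factorizable,
{\em Glasg. Math. J.} {\bf 57} (2015), 1--5.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random
matrices: ${\rm Ext}(C^*_{\rm red}(F_2))$ is not a group, {\em Ann. of Math.}
{\bf 162} (2005), 711--775.

\bibitem{JP} M. Junge and G. Pisier, Bilinear forms on exact operator spaces and
$B(H)\otimes B(H)$, {\em Geom. Funct. Anal.} {\bf 5} (1995), 329--363.

\bibitem{Ka} T. Kania, On $C^*$-algebras which cannot be decomposed into tensor
products with both factors infinite-dimensional, {\em Q. J. Math.} {\bf 66}
(2015), 1063--1068.

\bibitem{Kir93} E. Kirchberg, On non-semisplit extensions, tensor products and
exactness of group $C^*$-algebras, {\em Invent. Math.} {\bf 112} (1993), 449--489.

\bibitem{Kir06} E. Kirchberg, Central sequences in $C^*$-algebras and strongly
purely infinite algebras, in {\em Operator Algebras: The Abel Symposium 2004},
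Springer, 2006, 175--231.

\bibitem{Ko} P. Koszmider, Banach spaces of continuous functions with few
operators, {\em Math. Ann.} {\bf 330} (2004), 151--183.

\bibitem{Lor} T. A. Loring, {\em Lifting solutions to perturbing problems in
$C^*$-algebras}, Fields Inst. Monogr. 8, Amer. Math. Soc., 1997.

\bibitem{Ped79} G. K. Pedersen, {\em $C^*$-algebras and their automorphism
groups}, Academic Press, 1979.

\bibitem{Ped86} G. K. Pedersen, $SAW^*$-algebras and corona $C^*$-algebras,
contributions to non-commutative topology, {\em J. Operator Theory} {\bf 15}
(1986), 15--32.

\bibitem{Pf} H. Pfitzner, Weak compactness in the dual of a $C^*$-algebra is
determined commutatively, {\em Math. Ann.} {\bf 298} (1994), 349--371.

\bibitem{Pis} G. Pisier, {\em Introduction to operator space theory}, London Math.
Soc. Lecture Note Ser. 294, Cambridge Univ. Press, 2003.

\bibitem{She} D. Sherman, Divisible operators in von Neumann algebras,
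{\em Illinois J. Math.} {\bf 54} (2010), 567--600.

\bibitem{Sz} A. Szankowski, $B(H)$ does not have the approximation property,
{\em Acta Math.} {\bf 147} (1981), 89--108.

\bibitem{Was} S. Wassermann, On tensor products of certain group $C^*$-algebras,
{\em J. Funct. Anal.} {\bf 23} (1976), 239--254.

\end{thebibliography}

\end{document}
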